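\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calV}{\mathcal V}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Planar Ends of Minimal Surfaces of General Conformal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a bounded error, the number of embedded planar ends
needed by a complete minimal surface of general conformal type in
$\R^3$. Almost every compact Riemann surface of genus $g$ has no
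conformal minimal immersion with fewer than $3g-8$ such ends. On the
other hand, an open set of Riemann surfaces have immersions with $3g+1$
such ends. Thus the Willmore surfaces obtained by inversion first fill a
set of conformal types of positive measure at energy $12\pi g+O(1)$.

We first show that the spinor data with $n\ge g$ planar ends form a
variety of pure dimension $n+3g$. The real period conditions on this
variety are transcendental, and we count them by means of the monodromy
of the moduli space of curves. The examples are chains of four-ended
tori, each attached at an umbilic of the one before.
\end{abstract}

\maketitle

\section*{Introduction}

A conformal minimal immersion of a Riemann surface into $\R^3$ can be
written as $\re\int\phi$, where
\begin{equation}\label{phi}
\phi=(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2)
\end{equation}
and $s_1,s_2$ are sections of a spin structure. Say that a compact
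Riemann surface $M$ {\em carries $n$ planar ends} if the complement of
some $n$ points has a complete conformal minimal immersion of finite
total curvature whose ends are all embedded and planar. Inversion turns
such a surface into a conformal Willmore immersion of $M$ with energy
$4\pi n$ \cite{Bryant1}.

Kusner and Schmitt \cite{KS} showed that the condition at the ends is
linear in the spinors, and used this to study surfaces of genus zero and
one. They left higher genus open. The variety of admissible ends could
be computed only in small cases, and the $6g$ real period conditions lay
outside their algebraic methods. Here we take up both difficulties.

Earlier work on the number of ends includes the following:
\begin{enumerate}
\item[$\bullet$] the sphere carries $4$, $6$, or any $n\ge8$ planar
ends, but not $2$, $3$, $5$ or $7$ (see \cite{Bryant2}, \cite{KS});
\item[$\bullet$] every torus carries four planar ends \cite{KS},
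the first examples being due to Costa \cite{Costa};
\item[$\bullet$] every compact Riemann surface, suitably punctured, has
a complete minimal immersion of finite total curvature, with ends which
need not be embedded \cite{Pirola1};
\item[$\bullet$] if $M$ carries $n$ planar ends, then
$8\pi n\ge\lambda_1\cdot{\rm Area}$ for each conformal metric \cite{LY}.
\end{enumerate}
The last inequality gives large lower bounds for particular conformal
types. We know of no earlier bound which grows with $g$ and holds for
almost every conformal type.

For every $g\ge2$ we prove:
\begin{enumerate}
\item[$\bullet$] the possibly periodic immersions with $n\ge g$
planar ends form a complex variety of pure dimension $n+3g$
(Theorem \ref{pure});
\item[$\bullet$] the surfaces which carry fewer than $3g-8$ planar ends
have measure zero in moduli space (Theorem \ref{none});
\item[$\bullet$] the surfaces which carry $3g+1$ planar ends contain a
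non-empty open set (Theorem \ref{some}).
\end{enumerate}
Let $n(g)$ be the least number of planar ends carried by a set of
positive measure. This is an analogue of the gonality of a general
curve, and we obtain
\[
3g-8\ \le\ n(g)\ \le\ 3g+1 .
\]
We do not determine the exact value. On a fixed surface one expects
$2(n+3)$ real parameters, less $4$ for similarities and $6g$ for
periods, which suggests $n(g)=3g-1$. Nor do we claim that every surface
carries $3g+1$ planar ends.

Part 1 bounds the dimensions of algebraic families of spinors. Part 2
treats the real periods, using an idea from the proof of the
Ax--Schanuel theorem by Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{BCFN}. Part 3 constructs the examples by opening nodes, a method
introduced into minimal surface theory by Traizet \cite{Traizet}.

\part{Families of Spinors with Planar Ends}

The deformations of a pair of spinors are governed by a Wronskian map
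$W$. We use it to bound the dimension of a family, and then show that an
unexpectedly large kernel of $W$ confines a family even further.

\section{Embedded planar ends and their deformations}\label{setup}

Let $M$ be a compact Riemann surface of genus $g$, with canonical bundle
$K$ and spin structure $S$. Let $P=p_1+\dots+p_n$ consist of distinct
points, and put
\[
L=S(P),\qquad d=\deg L=n+g-1 .
\]
Let $\calK\subset H^0(L)$ be the space of spinors with expansion
\begin{equation}\label{exp}
(c/z+O(z))\sqrt{dz}
\end{equation}
at each $p_j$. The absence of a constant term does not depend on the
coordinate $z$.

We recall the following from \cite[Sections 4, 9, 11, 12]{KS}. The
possibly periodic minimal immersions with embedded planar ends at $P$
are given by (\ref{phi}), where $s=(s_1,s_2)\in\calK^2$ and $s_1,s_2$
have no common zero as sections of $L$. The form $\phi$ has no residues,
so it has a class $[\phi]\in H^1(M,\C^3)$. The immersion is well defined
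exactly when $\re[\phi]=0$, that is, when
\begin{equation}\label{period}
[s_1^2]=\overline{[s_2^2]},\qquad \re[s_1s_2]=0 .
\end{equation}
These conditions are invariant under $\R^+\times{\rm SU}(2)$, which acts
on the surface by similarities.

The Gauss map $G=s_2/s_1$ has degree $d$, and by (\ref{exp}) it ramifies
at each end. Writing $\langle a,b\rangle=a_1b_2-a_2b_1$, the Hopf
differential is $\Phi=\langle s,s'\rangle$.

In Parts 1 and 2 we take $g\ge2$, and let $\calM$ be the moduli space of
curves with level three structure. It is smooth and has a universal
curve. Let $\calA$ be the quasi-projective variety of triples
$(M,P,\phi)$ as above, with $P$ ordered and no period condition imposed.
Locally on $\calA$ we choose one of the two pairs $\pm s$. Note that $G$
and $P$ determine $\phi$ up to a constant.

Suppose for the moment that $n\ge g$. Then $H^1(L)=0$, so for fixed
$(M,S)$ the pairs $(P,s)$ with $s\in H^0(L)^2$ form a manifold $\calV$
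of dimension $3n$. In coordinates centered at the ends write
\[
s=(c_j/z+b_j+\dots)\sqrt{dz},\qquad c_j,b_j\in\C^2 .
\]
The residue theorem gives $\sum c_jb_j=0$ in ${\rm Sym}^2\C^2$. At a
point of $\calA$ the $c_j$ span $\C^2$, since no nonzero holomorphic
spinor vanishes at $g$ points. Hence
\begin{equation}\label{B}
B=\{b\in(\C^2)^n\mid\textstyle\sum c_jb_j=0\}
\end{equation}
has dimension $2n-3$. A fixed linear projection $p$ onto $B$ is
injective on the corresponding spaces at nearby points. So the condition
$b=0$ is locally equivalent to the $2n-3$ equations $pb=0$. The same
holds when $g=1$.

For any $n$, a family of data can be trivialized smoothly, and
holomorphically near the ends. Its derivative is then a
{\em first-order deformation} $(\mu,\dot s)$. Here $\mu$ is a Beltrami
differential vanishing near $P$, and $\dot s$ is a smooth pair of
spinors on $M\setminus P$, of the form (\ref{exp}) near $P$, with
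\begin{equation}\label{def}
\dbar\dot s=\mu s'+\tfrac12(\partial\mu)s .
\end{equation}
The derivative of $s_is_j$ is the closed form
$\dot s_is_j+s_i\dot s_j+\mu s_is_j$. This determines $\dot\phi$.

\section{Wronskians and periods}

Wronskians enter the deformation theory of holomorphic spinors in
\cite{Nagaraj} and \cite{Pirola2}. We need a version with poles and
periods.

Identify $\xi\in\C^3$ with the trace-free matrix $A$ for which
$\xi\cdot\phi=\langle As,s\rangle$. Then $\xi\cdot\xi=\frac12\tr A^2$,
and $\langle Aa,b\rangle$ is symmetric in $a$ and $b$. The cup and dot
products give a skew pairing on $H^1(M,\C^3)$, also written with a dot.

Fix a point of $\calA$ and a subspace $E\subset\C^3$. Let $\calK_E$
consist of the pairs $t$ of meromorphic spinors on the universal cover
of $M$ which have the form (\ref{exp}) over $P$, have no other poles,
and satisfy
\[
\gamma^*t=t+A_\gamma s,\qquad A_\gamma\in E,\quad\gamma\in\pi_1(M).
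\]
The $A_\gamma$ define a class $A(t)\in H^1(M,E)$, and the kernel of
$t\mapsto A(t)$ is $\calK^2$. Define
\[
W(t)=\langle t,s'\rangle+\langle s,t'\rangle .
\]
Since $W(As)=(\tr A)\Phi$ for a constant matrix $A$, this quadratic
differential descends to $M$. By (\ref{exp}) it lies in $H^0(K^2(P))$.

\begin{lemma}\label{pairing}
For $t\in\calK_E$ and any first-order deformation,
\[
\int_M\mu\,W(t)=A(t)\cdot[\dot\phi].
\]
Moreover, $\dim\calK_E=\dim N_E+2g\dim E$, where $N_E\subset\calK^2$ is
the space of deformations with $\mu=0$ and $E\cdot[\dot\phi]=0$.
\end{lemma}

\begin{proof}
Represent $A(t)$ by a closed $E$-valued form $\alpha$ vanishing near
$P$, and write $\alpha=dN$ on the universal cover. Then $t_0=t-Ns$
descends to $M$, and $\dbar t_0=-\alpha_{\bar z}s$. By (\ref{def}),
\[
2\,\dbar\langle t_0,\dot s\rangle=
-2\langle\alpha_{\bar z}s,\dot s\rangle+\mu\langle\alpha_zs,s\rangle
+\mu W(t)+\partial(\mu\langle t_0,s\rangle).
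\]
The first two terms on the right are the coefficient of
$d\bar z\wedge dz$ in $-\alpha\wedge\dot\phi$. The form
$\langle t_0,\dot s\rangle$ is meromorphic without residues near $P$.
Stokes' theorem gives the formula.

The sheaf of spinors of the form (\ref{exp}) has colength $n$ in $L$, so
its Euler characteristic is zero. Its first cohomology therefore has
dimension $\dim\calK$. For $\beta$ vanishing near $P$, the solvability
of $\dbar t_0=\beta$ requires $\int\langle\beta,u\rangle=0$ for all
$u\in\calK^2$. These conditions are independent, and so by the dimension
count they are sufficient. Thus a class in $H^1(M,E)$ is of the form
$A(t)$ exactly when it annihilates $[\dot\phi]$ for all deformations
with $\mu=0$. The space of such classes has codimension
$\dim\calK^2-\dim N_E$, which gives the second statement.
\end{proof}

The next lemma is an algebraic form of Green's identity for Jacobi
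fields (compare \cite{PR}).

\begin{lemma}\label{isotropic}
If $t,\tilde t\in\calK_E$ and $W(t)=W(\tilde t)=0$, then
$A(t)\cdot A(\tilde t)=0$.
\end{lemma}

\begin{proof}
Define a meromorphic matrix $N$ on the universal cover by $Ns=t$ and
$Ns'=t'$. It is trace-free because $W(t)=0$, its periods are the
$A_\gamma$, and $(dN)s=0$. Define $\tilde N$ likewise. By Riemann's
bilinear relation it suffices to show that $\tr(N\,d\tilde N)$ has no
residues.

Near a given point, change the basis of $\C^2$ and trivialize $L$ so
that $s=(1,G)$, with $G$, $t$ and $\tilde t$ holomorphic. Let $b$ be the
upper right entry of $N$, and put $F=t_2-Gt_1$. From $Ns=t$ and
$(dN)s=0$, and the same for $\tilde N$, we get
\[
d\tilde t_1=\tilde b\,dG,\qquad dF=-2t_1\,dG,\qquad
\tr(N\,d\tilde N)=F\,d\tilde b .
\]
Hence $\res F\,d\tilde b=-\res\tilde b\,dF=2\res t_1\,d\tilde t_1=0$.
\end{proof}

From now on $\ker W$ means the kernel of $W$ on $\calK^2$. It contains
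the pairs $As$ with $A$ trace-free, and we call $k=\dim\ker W-3$ the
{\em excess}.

\begin{theorem}\label{tangent}
Let $E\subset\C^3$ be the complexification of a real subspace of
dimension $3-r$. Let $Y\subset\calA$ be an irreducible subvariety on
which $E\cdot[\phi]=0$. If $k$ is the excess at a smooth point of $Y$,
then
\[
\dim Y\le n+rg+k .
\]
\end{theorem}

\begin{proof}
Map the tangent space of $Y$ to $H^1(K^{-1}(-P))$ by the class of $\mu$.
The target has dimension $3g-3+n$ and is dual to $H^0(K^2(P))$. The
kernel lies in $N_E$, and by Lemma \ref{pairing} the image annihilates
$W(\calK_E)$. With $U$ the kernel of $W$ on $\calK_E$, this gives
\[
\dim Y\le\dim N_E+(3g-3+n)-\dim\calK_E+\dim U
=3g-3+n-2g(3-r)+\dim U .
\]
The pairing on $H^1(M,E)$ is nondegenerate, and $A(U)$ is isotropic by
Lemma \ref{isotropic}. So $\dim U\le3+k+g(3-r)$.
\end{proof}

\section{Contact curves and the excess}

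The expression
\[
\varpi((s,t),(\tilde s,\tilde t))=\langle t,\tilde s\rangle+\langle s,\tilde t\rangle
\]
is a symplectic form on $\C^4$. The equation $W(t)=0$ says that
$v=(s,t)$ satisfies $\varpi(v,dv)=0$, so $v$ defines a contact curve in
$\PP^3$. Contact curves were brought to bear on planar ends by Bryant
\cite{Bryant2}, and the excess is related to the nullity studied in
\cite{EK} and \cite{MR}.

Let $Y\subset\calA$ be irreducible. Let $Y^\circ$ be a smooth, non-empty
Zariski open subset on which the spaces $\ker W$ form a vector bundle,
of rank $3+k$. At a point of $Y^\circ$, the function $G$ and the
functions $t_i/s_1$ with $t\in\ker W$ generate the function field of a
curve $\Gamma$. Thus $G=G_0\circ\pi$ for a map $\pi:M\to\Gamma$.

\begin{lemma}\label{contact}
Suppose $k>0$.
\begin{enumerate}
\item[(i)] If $\deg\pi=1$ at some point of $Y^\circ$, then
$\dim Y\le n+g-3$.
\item[(ii)] If $\Gamma$ is rational, then $k\le\deg G_0-1$.
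\end{enumerate}
\end{lemma}

\begin{proof}
{\it (i).} There are only finitely many fields between $\C(G)$ and
$\C(M)$. So for a general $t\in\ker W$ the map $v:M\to\PP^3$ is
birational onto its image. This persists on an open subset $\hat Y$ of
the total space of $\ker W$, which has dimension $\dim Y+3+k$.

To a tangent vector of $\hat Y$ assign the form $H=\varpi(v,\dot v)$. It
is holomorphic off $P$ by (\ref{def}) and the contact condition. At $P$
it has at most double poles and no residues. Such forms make up a space
of dimension $n+g$.

Suppose $H=0$. Differentiating this along $M$, and the contact condition
along the family, gives
\[
\varpi(v',\dot v)+\varpi(v,\partial\dot v)=0,\qquad
\varpi(\dot v,v')+\varpi(v,\partial\dot v)=0 .
\]
Hence $\varpi(v',\dot v)=0$. At a general point of $M$ the plane spanned
by $v$ and $v'$ is Lagrangian, so it contains $\dot v$. Thus the image
curve is stationary to first order.

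It follows that the image curves form a family of dimension at most
$n+g$. An image curve determines $M$ and $G$. It determines $P$ up to
finitely many choices, since $G$ ramifies there, and then $v$ up to a
constant. So $\dim Y+3+k\le n+g+1$.

{\it (ii).} For $t\in\ker W$, the section $t_1$ is pulled back from a
line bundle of degree $\deg G_0$ on $\PP^1$. If $t_1=0$, then $W(t)=0$
makes $t_2/s_1$ constant. Hence $3+k\le\deg G_0+2$.
\end{proof}

\begin{theorem}\label{pure}
Every component of $\calA$ has dimension at most $n+3g$, with equality
if $n\ge g$.
\end{theorem}

\begin{proof}
Let $Y$ be a component. If $k=0$, apply Theorem \ref{tangent} with
$E=0$. Otherwise, by Lemma \ref{contact}, we may assume that
$m=\deg\pi$ and $d_0=\deg G_0$ are at least $2$ at every point of
$Y^\circ$. By the Riemann--Hurwitz formula for $\pi$ and $G_0$, the
number of branch values of $G$ is at most
\[
2d_0+2m+2g-4\le md_0+2g=n+3g-1 .
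\]
The branch values determine $(M,G,P)$ up to finitely many choices, and
one parameter remains in $\phi$. This gives the upper bound. For
$n\ge g$, Section \ref{setup} presents $\calA$ locally by $2n-3$
equations on a manifold of dimension $3g-3+3n$.
\end{proof}

\section{Families of general conformal type}

Call $M$ {\em general} if it has no map of degree greater than one onto
a curve of positive genus, and no non-constant meromorphic function of
degree less than $(g+2)/2$. By Riemann's count of branch points, the
other curves lie in a countable union of proper subvarieties of $\calM$.
Call $Y\subset\calA$ {\em dominant} if its image in $\calM$ is Zariski
dense.

\begin{theorem}\label{dominant}
Let $E$ and $Y$ be as in Theorem \ref{tangent}, with $Y$ dominant and
$n\le3g-3$.
\begin{enumerate}
\item[(i)] If $r\ge1$, then $\dim Y\le n+rg+6$.
\item[(ii)] If $r=0$, then $\dim Y\le3g-2$.
\end{enumerate}
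\end{theorem}

\begin{proof}
Choose a point of $Y^\circ$ at which $M$ is general.

{\it (i).} By Theorem \ref{tangent} and Lemma \ref{contact}(i) we may
assume $k>0$ and $\deg\pi>1$. Then $\Gamma$ is rational, and
\[
\deg G_0=\frac{d}{\deg\pi}\le\frac{2(4g-4)}{g+2}<8 .
\]
So $k\le6$ by Lemma \ref{contact}(ii), and Theorem \ref{tangent}
applies.

{\it (ii).} Suppose $\dim Y\ge3g-1$. On $Y$ we have $\phi=df$, where $f$
is a meromorphic map to $\C^3$ with simple poles at $P$. Let $\dot f$
range over the variations given by tangent vectors to $Y$ together with
translations of $f$. Let $\calH$ be the span of the forms
$\dot f\cdot\phi$ and $f\cdot\phi$.

Since $\dbar\dot f=\mu\phi$ and $\phi\cdot\phi=0$, these forms are
holomorphic off $P$. At an end the leading coefficient of $f$ is null,
and so is orthogonal to its own variation. Hence
$\calH\subset H^0(K(2P))$. This linear series has degree $D=2n+2g-2$. It
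has no base points, because it contains the components of $\phi$.

After a rotation, write locally $\phi=\nu(G)\eta$, where
$\nu(G)=(1-G^2,i(1+G^2),2G)$ and $\eta$ generates $K(2P)$. Nullity gives
$d\dot f\cdot\nu=0$, so
\begin{equation}\label{cusps}
d(\dot f\cdot\phi/\eta)=(\dot f\cdot\nu'(G))\,dG ,
\end{equation}
and likewise with $f$ in place of $\dot f$. We draw three conclusions.

First, if $\dot f\cdot\phi=0$, then $\dot f$ is orthogonal to $\nu$ and
$\nu'$, and hence parallel to $\nu$. It is then the derivative of $f$
along a smooth vector field vanishing at $P$, so the deformation is
trivial. Thus $\calH$ maps $M$ to $\PP^N$ with
$N\ge\dim Y+2\ge3g+1$.

Second, this map is birational onto its image. The field it generates
contains $G$ and $f\cdot\nu(G)$. Differentiating twice with respect to
$G$ shows that it contains $f\cdot\nu'$ and $f\cdot\nu''$, and hence the
components of $f$. But $f:M\to\PP^3$ is an immersion, and a general $M$
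is not an unramified cover of another curve.

Third, by (\ref{cusps}) the map ramifies along $R-P$, where $R$ is the
ramification divisor of $G$. This divisor has degree $n+4g-4$. A branch
of multiplicity $m$ adds at least $m-1$ to the arithmetic genus, so the
image has arithmetic genus at least $n+5g-4$.

Castelnuovo's theorem \cite[Chapter 3]{Harris} bounds the arithmetic
genus of a reduced, irreducible, nondegenerate curve of degree $D$ in
$\PP^N$ by
\[
\sum_{j\ge1}\max(D-1-j(N-1),\,0).
\]
In our case only $j=1,2$ can contribute, and the sum is at most
\[
\max(0,\ 2n-g-3,\ 4n-5g-6).
\]
For $n\le3g-3$ this is less than $n+5g-4$, a contradiction.
\end{proof}

\part{Real Periods and Non-existence}

The equation $\re[\phi]=0$ compares a class on $M$ with a class on the
conjugate surface $\overline M$. In a family filling an open set of
$\calM$, the two surfaces vary independently from the algebraic point of
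view. Their monodromy forces the period conditions to be nearly
independent.

\section{Monodromy and the period conditions}

The {\em rank} of $[\phi]$ is the dimension of the span of its three
components in $H^1(M,\C)$. The first step of the following proof, that
$\mathfrak h$ is a fixed Lie algebra, is the idea we take from
\cite{BCFN}.

\begin{lemma}\label{monodromy}
Let $Z\subset\calA$ be a contractible real analytic submanifold on which
$\re[\phi]=0$ and $[\phi]$ has rank $r$. Suppose the image of $Z$ in
$\calM$ has interior, and let $Y$ be the Zariski closure of $Z$. Then
\[
\dim_\R Z\le2\dim_\C Y-2gr+\tfrac12r(r-1).
\]
\end{lemma}

\begin{proof}
Write $\Sp=\Sp(2g,\C)$, and let $F\to\calA$ be the bundle of symplectic
frames of $H^1(M,\C)$. With its de Rham structure, $F$ is algebraic. So
are the flat Gauss--Manin connection and the map
$\Pi:F\to\C^{2g}\otimes\C^3$ giving the coordinates of $[\phi]$.

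Lift $Z$ to $F$ by a flat real frame, and embed the lift diagonally in
$F\times\overline F$, where $\overline F$ is the conjugate variety. Call
the result $\hat Z$. It is totally real and horizontal. Its Zariski
closure $V$ is irreducible, and each non-empty open piece of $\hat Z$ is
Zariski dense in $V$.

Let $\theta$ be the connection form of $F\times\overline F$, with values
in $\mathfrak g=\mathfrak{sp}\oplus\mathfrak{sp}$. Let $V^\circ$ be the
connected Zariski open set of smooth points of $V$ at which $\theta|_V$
has maximal rank. Locally $\theta=a^{-1}da$, where
$a:V^\circ\to\Sp\times\Sp$ compares a frame with a flat one. Since $a$
has constant rank, the subspace $\theta(T_xV)\subset\mathfrak g$ locally
depends only on $a(x)$. So it is locally constant on
$\hat Z\cap V^\circ$. It is also an algebraic function of $x$, and
therefore equals a fixed subspace $\mathfrak h$ on all of $V^\circ$. The
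Maurer--Cartan equation shows that $\mathfrak h$ is a Lie algebra.

The monodromy of every loop in $V^\circ$ now lies in the connected
subgroup with Lie algebra $\mathfrak h$. On the other hand,
$V^\circ\to\calM\times\overline\calM$ is dominant, because the diagonal
copy of an open subset of $\calM$ is Zariski dense. A dominant map of
smooth irreducible varieties has image of finite index on fundamental
groups. So the monodromy group has finite index in
$\Sp(2g,\Z)\times\Sp(2g,\Z)$, and is Zariski dense in $\Sp\times\Sp$.
It normalizes $\mathfrak h$, which is therefore an ideal. The subgroup
belonging to a proper ideal is not Zariski dense, so
$\mathfrak h=\mathfrak g$.

The tangent spaces of $\hat Z$ are totally real and lie in $\ker\theta$.
Hence
\[
\dim_\R Z\le\dim_\C V-2\dim\Sp .
\]
Finally, $V$ lies over $Y\times\overline Y$ and satisfies the algebraic
equation $\Pi(x)+\overline{\Pi(x')}=0$. At a general point of $V$, this
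prescribes the coordinates of $r$ independent vectors in the frame $x$,
once $x'$ and the base point of $x$ are given. The $\Sp$-orbit of $r$
independent vectors has dimension $2gr-r(r-1)/2$. Thus
\[
\dim V\le2\dim Y+2\dim\Sp-2gr+\tfrac12r(r-1).\qedhere
\]
\end{proof}

\section{Non-existence with fewer than $3g-8$ ends}

\begin{theorem}\label{none}
If $n<3g-8$, the Riemann surfaces of genus $g$ which carry $n$ planar
ends have measure zero in moduli space.
\end{theorem}

\begin{proof}
Suppose not. When $\re[\phi]=0$ and $[\phi]$ has rank $r$, a rotation
makes the last $3-r$ components of $[\phi]$ vanish. Let
$Z_r\subset\calA$ be the set of solutions so normalized. It is a
countable union of real analytic submanifolds. By Sard's theorem, for
some $r$ it contains a real analytic ball of dimension $6g-6$ which maps
diffeomorphically onto an open subset of $\calM$.

The dilations, together with the rotations preserving the
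normalization, act freely on $Z_r$ and fix $M$. This group has dimension
$4$ if $r=0,3$, and dimension $2$ if $r=1,2$. Sweep out the ball by a
small ball in the group to get a manifold $Z$, and let $Y$ be its
Zariski closure. Lemma \ref{monodromy} gives the following.
\[
\begin{array}{c|cccc}
r&0&1&2&3\\ \hline
\dim_\R Z&6g-2&6g-4&6g-4&6g-2\\
\dim_\C Y\ge&3g-1&4g-2&5g-2&6g-2
\end{array}
\]
The variety $Y$ is irreducible and dominant, and the last $3-r$
components of $[\phi]$ vanish on it. So Theorem \ref{dominant} applies.
It excludes $r=0$. For $r\ge1$ it gives $3g-2+rg\le n+rg+6$, that is,
$n\ge3g-8$.
\end{proof}

\part{Examples with $3g+1$ Ends}

We attach a small four-ended torus to a given surface along one of its
ends, which adds one handle and three ends. There is one obstruction,
and it vanishes if the point of attachment is an umbilic. The induction
therefore keeps track of an umbilic which can be moved freely.

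\section{Regular solutions}

Fix $(M,S)$, let $n\ge g\ge1$, and take $\calV$, $b$ and $B$ from
Section \ref{setup}. Let $\Pi$ now denote the periods of $\phi$ along
$2g$ fixed curves which avoid the ends and form a homology basis. A
{\em solution} is a point of $\calV$ at which $b=0$, $\re\Pi=0$, and $s$
has no zero as a section of $L\oplus L$.

\begin{definition}
A solution is {\em regular at} $q\in M\setminus P$ if $\Phi(q)=0$ and
the derivative of $(b,\re\Pi,\Phi(q))$ maps the tangent space of $\calV$
onto $B\times\R^{6g}\times\C$.
\end{definition}

At a regular solution $(pb,\re\Pi)$ is a submersion. Since $H^1(L)=0$,
the manifold $\calV$ varies smoothly with $(M,S)$. By the implicit
function theorem, every Riemann surface near $M$ then carries $n$ planar
ends.

\section{A torus with a movable umbilic}

We look among the four-ended twisted tori of \cite{KS}. The basis $h_k$
below is, up to scale, the one used there to diagonalize the periods.

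\begin{lemma}\label{torus}
There is a solution with four ends on a torus $T$ which is regular at
some point $q'$, and whose Hopf differential has a pole at each end. The
derivative in the definition remains onto when one end $o$, and the
leading coefficient of $s$ at $o$, are held fixed.
\end{lemma}

\begin{proof}
Let $\wp(v)$ belong to $\Lambda=\Z+i\Z$, with $(e_1,e_2,e_3)=(e,-e,0)$
and $e>0$. Take $T=\C/2\Lambda$ with spin structure $\sqrt{dv}$, ends
$\Lambda/2\Lambda$, and $o=0$. The functions
$h_k=\sqrt{\wp-e_k}=1/v+\dots$ are defined on $T$. They are odd, and
translation by $\Lambda$ changes at most their signs. They give a basis
of $\calK$. For cyclic $(i,j,k)$,
\begin{equation}\label{hk}
h_k'=-h_ih_j,\qquad h_ih_j'-h_jh_i'=(e_i-e_j)h_k .
\end{equation}
Put $s_1=\sum x_kh_k\sqrt{dv}$ and $s_2=\sum y_kh_k\sqrt{dv}$, with
$\ell=x\times y\ne0$. Then
\begin{equation}\label{hopf}
\Phi=-e(\ell_1h_1+\ell_2h_2-2\ell_3h_3)\,dv^2 .
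\end{equation}

{\it Step 1: The ends.} By (\ref{hk}), $W(\calK^2)$ is spanned by the
$h_k\,dv^2$. Their residues at the ends give all vectors in $\C^4$ with
sum zero. The formula of Lemma \ref{pairing}, whose proof is valid in
any genus, shows that a variation with $\dot b=0$ moves the ends by a
translation. With $o$ fixed, the kernel of $db$ is therefore $\calK^2$.
So $db$ has rank $11-6=5=\dim B$. It remains to find a solution at which
$(\re\Pi,\Phi(q'))$ is a submersion on $\calK^2$.

{\it Step 2: The periods.} The forms $h_ih_j\,dv$ are exact for
$i\ne j$. Also $[\wp\,dv]=-\pi[d\bar v]$, since $\zeta(v)-\pi\bar v$ is
periodic. Put $\alpha_{xy}=\sum x_ky_k$, $\beta_{xy}=x_1y_1-x_2y_2$ and
$\lambda=e/\pi$. Then (\ref{period}) becomes
\begin{equation}\label{torusperiod}
\alpha_{xx}=\lambda\overline{\beta_{yy}},\qquad
\alpha_{yy}=\lambda\overline{\beta_{xx}},\qquad
\alpha_{xy}=-\lambda\overline{\beta_{xy}} .
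\end{equation}
These hold at $x=(2\lambda)^{-1/2}(1,i,0)$, $y=(0,0,1)$, and there the
derivative in $x$ is invertible. So nearby $\re\Pi$ is a submersion, and
its zero set $\Sigma$ is a manifold parametrized by $y$.

Next use the identities
\begin{gather*}
\alpha_{xx}\alpha_{yy}-\alpha_{xy}^2=\ell_1^2+\ell_2^2+\ell_3^2,\qquad
\beta_{xx}\beta_{yy}-\beta_{xy}^2=-\ell_3^2,\\
\alpha_{xx}\beta_{yy}+\alpha_{yy}\beta_{xx}-2\alpha_{xy}\beta_{xy}
=\ell_2^2-\ell_1^2 .
\end{gather*}
On $\Sigma$ the last expression is positive, so we may rescale $\ell$ by
a positive function to make it $1$. With $\rho=\lambda^2$ we obtain
\begin{equation}\label{ell}
\ell_2^2-\ell_1^2=1,\qquad
\ell_1^2+\ell_2^2=-\ell_3^2-\rho\,\bar\ell_3^{\,2}.
\end{equation}
At the base point $\ell_3=0$, and varying $y_2$ shows that
$\ell_3:\Sigma\to\C$ is a submersion. Near this point $\ell_1$ and
$\ell_2$ are functions of $\ell_3$ by (\ref{ell}).

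{\it Step 3: The umbilic.} At the base point, $\ell_1h_1=\pm\ell_2h_2$
at each zero of $h_3$. Translating by $\Lambda$, choose a zero with the
minus sign, and use $u=h_3$ as a coordinate there. By (\ref{hopf}) and
(\ref{ell}), $\Phi$ is a nowhere vanishing multiple of
\[
u^2-e(\ell_3^2+\rho\,\bar\ell_3^{\,2})-2\ell_3u\,(\ell_2h_2-\ell_1h_1).
\]
The last factor is $\pm\sqrt{2e}+O(|u|^2+|\ell_3|^2)$. Substitute
$\ell_3=\epsilon m$ and $u=\pm\epsilon\sqrt e\,U$, and divide by
$e\epsilon^2$. As $\epsilon\to0^+$ the result converges smoothly to
\[
U^2-2\sqrt2\,mU-m^2-\rho\,\bar m^2 .
\]
For $m=1$ this has the simple roots $U=\sqrt2\pm\sqrt{3+\rho}$. Its
derivative in $m$ there is
\[
-2\,(3\pm\sqrt{6+2\rho}\,)\,dm-2\rho\,d\bar m .
\]
The two numbers $|3\pm\sqrt{6+2\rho}|$ are different, so for at least
one root this real linear map is invertible. For small
$\ell_3=\epsilon>0$ we thus get a zero $q'$ of $\Phi$ such that
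$\Phi(q')$ is a submersion on $\Sigma$.

{\it Step 4: Immersion.} A zero of $s$ as a section of $L\oplus L$ would
be a point where $[h_1,h_2,h_3]=[\ell]$. But $h_1^2+h_2^2=2h_3^2$,
whereas $\ell_1^2+\ell_2^2=-(1+\rho)\ell_3^2$ with $\ell_3\ne0$. So we
have a solution. Since $\ell_1\pm\ell_2\pm2\ell_3\ne0$ for small
$\epsilon$, (\ref{hopf}) has a pole at each end.

Finally, $\R^+\times{\rm SU}(2)$ preserves all the equations and acts
simply transitively on the possible leading coefficients at $o$. Fixing
this coefficient therefore does not change the image of the derivative.
\end{proof}

\section{Adding a handle and three ends}

\begin{lemma}\label{glue}
If there is a regular solution of genus $g$ with $n\ge g$ ends, there is
one of genus $g+1$ with $n+3$ ends.
\end{lemma}

\begin{proof}
Let $(P,s)$ on $M$ be regular at $q$. In this proof primes mark the data
on the torus $T$ of Lemma \ref{torus}. In particular $c'_j,b'_j$ refer
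to its three ends other than $o$.

{\it Step 1: The family.} Take coordinates $x$ at $q$ and $y$ at $o$.
Join $M$ to $T$ by the neck $xy=\tau$ to get a curve $M_\tau$, which is
nodal for $\tau=0$. Define a line bundle $L_\tau$ by gluing $L$ and $L'$
to the trivial bundle on the neck, so that a function $\Psi$ corresponds
to $\Psi\sqrt{dx}$ on $M$ and to $\Psi\sqrt{dy}/y$ on $T$.

We have $H^1(M_0,L_0)=0$, because $H^1(M,L)$ and $H^1(T,L'(-o))$ vanish.
So the positions of the $n+3$ ends, together with pairs of sections of
$L_\tau$, form manifolds $\calV_\tau$ which depend holomorphically on
$\tau$ near $0$. A point of $\calV_0$ consists of data on $M$ and $T$
such that $s(q)/\sqrt{dx}$ is the leading coefficient of $s'$ at $o$.
After a similarity of the torus, our two solutions give such a point.

For $\tau<0$ we have $\sqrt{dx}=\sqrt{-\tau}\,\sqrt{dy}/y$. A section of
$L_\tau$ is then a meromorphic spinor on $M_\tau$, equal to $s$ on $M$
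and to $\sqrt{-\tau}\,s'$ on $T$. We seek a point of $\calV_\tau$ with
\[
b=0,\qquad b'=0,\qquad\re\Pi=0,\qquad\re\Pi'=0,\qquad\Phi'(q')=0 .
\]

{\it Step 2: The obstruction.} On the neck write the pair of sections as
\[
\Psi=A_0+\sum_{k\ge1}(A_kx^k+C_ky^k),
\]
with coefficients in $\C^2$ depending holomorphically on all the
parameters. Put
\[
R=\sum_{k\ge1}\tau^{k-1}A_{k-1}C_k\in{\rm Sym}^2\C^2 .
\]
The residue theorem on the two sides of the neck gives
\begin{equation}\label{neck}
\sum c_jb_j=-\tau R,\qquad\sum c'_jb'_j=-R .
\end{equation}
Apply $\kappa=\langle A_0,\cdot\rangle$ to both factors in the second
equation. The term with $k=1$ drops out, leaving
\begin{equation}\label{theta}
\sum\kappa(c'_j)\kappa(b'_j)=-\tau\Theta,\qquad
\Theta=\sum_{k\ge2}\tau^{k-2}\kappa(A_{k-1})\kappa(C_k).
\end{equation}
At $\tau=0$ we have $\Theta=\Phi(q)\,\kappa(C_2)$. At our starting point
$\kappa(C_2)\ne0$, because $C_1=0$ and $\Phi'$ has a pole at $o$.

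The three $c'_j$ span $\C^2$, since an elliptic function cannot have a
single simple pole and $\sqrt{dv}\notin\calK$. So at the starting point
the equation $\sum\kappa(c'_j)\kappa(b'_j)=0$ defines a five-dimensional
space $B'$. Forgetting the constant term at $o$ identifies the space
(\ref{B}) of the torus with $B'$. Fix projections $p$ onto $B$ and $p'$
onto $B'$, and consider the map
\begin{equation}\label{system}
\bigl(pb,\ \re\Pi,\ \Theta\ ;\ p'b',\ \re\Pi',\ \Phi'(q')\bigr).
\end{equation}
Its zeros near the starting point solve our equations. Indeed,
$\Theta=0$ and (\ref{theta}) put $b'$ in a hyperplane close to $B'$, on
which $p'$ is injective. So $b'=0$. Then (\ref{neck}) gives
$\sum c_jb_j=0$, and so $b=0$.

{\it Step 3: Solving the equations.} At the starting point the
derivative of (\ref{system}) on $\calV_0$ is block triangular.
Variations on $T$ which fix the leading coefficient at $o$ do not affect
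the first three entries, because $\Phi(q)=0$. They map onto the last
three entries by Lemma \ref{torus}. Variations on $M$, matched by
similarities of $T$, map onto the first three by regularity at $q$.

By the implicit function theorem, for small $\tau<0$ the map
(\ref{system}) has a nearby zero at which it is a submersion. The pair
of sections has no zero on $M_\tau$, since it has none on $M_0$. Thus we
have a solution on $M_\tau$.

For $\tau\ne0$, (\ref{theta}) shows that the derivative of
$(pb,p'b',\Theta)$ at this solution factors through that of $(b,b')$.
The former has $(2n-3)+5+1=2(n+3)-3$ components, which is the dimension
of the space (\ref{B}) for $M_\tau$. So the new solution is regular
at $q'$.
\end{proof}

\begin{theorem}\label{some}
For every $g\ge1$, the Riemann surfaces of genus $g$ which carry $3g+1$
planar ends contain a non-empty open subset of moduli space.
\end{theorem}

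\begin{proof}
Start with the torus of Lemma \ref{torus} and apply Lemma \ref{glue}
$g-1$ times. This gives a regular solution of genus $g$ with $3g+1$
ends, and regular solutions persist when the conformal type is varied.
\end{proof}

\end{document}
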